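\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spn}{span}

\title{\textbf{Composite solitary waves in matrix-valued scalar field
theory: the complete kink variety.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the kinks of a two-dimensional theory of a real $N\times m$
matrix field with a sixth-degree potential, for every $N$ and $m$. They
correspond to pairs of subspaces of an explicit space of dimension
$m(N+1)$ and are obtained by orthonormalization. A kink contains at most
$m\lfloor n(n+2)/2\rfloor$ lumps, where $n$ is the number of distinct
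mass parameters. The case $N=3$, $m=1$ is the model of Alonso Izquierdo
and Mateos Guilarte. Its seven-body kinks, previously known only
implicitly, are written in elementary functions.
\end{abstract}

\section{Introduction}

Kinks describe interfaces in condensed matter, domain walls in cosmology
and extended particles in field theory. In one spatial dimension they are
the finite-energy solutions of
\[
\frac{d^2\phi_a}{dx^2}=\frac{\partial V}{\partial\phi_a}\qquad .
\]
For one field a quadrature gives all of them. For several fields there is
no general method \cite{Raj}. A superpotential supplies the BPS solutions
through first-order equations, but the kink variety usually contains other
solutions as well.

Whole varieties have been described mainly when the analogous mechanical
system is Hamilton-Jacobi separable. This approach goes back to Ito
\cite{Ito}. It has been applied to deformed $O(N)$ linear sigma models
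\cite{ON} and to potentials of higher degree in two and three fields
\cite{Shapes,Three,MSTB}. Further families of composite kinks appear in
the recent papers \cite{Comp,Semi}. For matrix fields, particular classes
of kinks have been constructed \cite{PV} and energy minimality has been
studied \cite{GC}. A complete classification was recently obtained for a
different problem, the vector cubic Schr\"odinger system \cite{GLW}.

The closest work is that of Alonso Izquierdo and Mateos Guilarte
\cite{AG1}, continued in \cite{AG2}. They considered three fields with a
sixth-degree potential and found kinks made of one, two, three, four, six
and seven lumps. The seven-body kinks were described by implicit equations
in elliptic coordinates, to be matched across three stages of the orbit,
and these equations were judged impossible to invert.

In this paper we replace their three-vector by an $N\times m$ matrix and
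solve the resulting model completely. For $m\geq2$ we know of no
separating coordinates, and none are used. We show that every kink, BPS or
not, comes from an essentially unique pair of subspaces $L\subset M$ of a
fixed finite-dimensional space. The $O(m)$-invariant profile
$\Phi\Phi^\top$ is a rational function of exponentials, and the number of
lumps of each type is read from the dimensions of certain intersections.
For $m=1$ the field itself is elementary, for any $N$. In particular, we
invert the seven-body equations of \cite{AG1}. To our knowledge both the
matrix classification and these vector formulas are new. Stability is not
addressed.

The method adapts known ideas. Non-BPS solutions of the $\mathbb{CP}^{N-1}$
model arise by orthonormalizing the derivatives of a holomorphic vector
\cite{DZ,EW}, and this has been used with twisted boundary conditions in
\cite{DD,BZ,MNS}. For Grassmannian targets the corresponding tool is the
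harmonic sequence \cite{BW,Wolfson}. The finite Toda lattice is also solved
by orthonormalization \cite{Moser,Symes}. Our target is flat and has no
tautological bundle, so two further steps are needed. A positivity
property of kinks produces an analogue of the harmonic sequence. The
failure of its members to be orthogonal is then absorbed into a space of
polynomials, in the manner of the Lax-Phillips translation representation
\cite{LP}.

Section 2 introduces the model and its vacua, and attaches a finite block
Toda lattice to each kink. Section 3 states and proves the classification,
counts the lumps, and ends with the three-component model.

\section{Matrix extension of the deformed
$(\vec\phi\cdot\vec\phi)^3_2$-model}

Let $\Phi$ be a real $N\times m$ matrix field on $\R^{1,1}$, with scalar
product $\eta\cdot\eta'=\tr\eta^\top\eta'$. Let $A$ be a positive definite
symmetric $N\times N$ matrix. Its distinct eigenvalues are
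$a_1<\dots<a_n$, with arbitrary multiplicities. We put $a_0=0$ and call
$a_0,\dots,a_n$ the \emph{levels}. The action is
\begin{equation}
S=\int d^2x\left[\frac12\partial_\mu\Phi\cdot\partial^\mu\Phi-V\right],
\qquad V=\frac12|G|^2,\qquad G=A\Phi-\Phi Q,\qquad Q=\Phi^\top\Phi\ .
\label{eq:model}
\end{equation}
Here $G$ is the gradient of the superpotential
$W=\frac12\tr\Phi^\top A\Phi-\frac14\tr Q^2$, a matrix version of the
Garnier potential (compare \cite{FWM}). The Hessian of $W$ at $\Phi$ is
the symmetric operator
\[
H\eta=A\eta-\eta Q-\Phi(\Phi^\top\eta+\eta^\top\Phi)\qquad .
\]
The model is invariant under $\mathbb{G}=O(N)_A\times O(m)$, where
$O(N)_A$ is the centralizer of $A$ in $O(N)$.

For $m=1$ and $A={\rm diag}(1,\bar\sigma_2^2,\bar\sigma_3^2)$, with
$\bar\sigma_a^2=1-\sigma_a^2$, the function $2V$ is the potential of
\cite{AG1}. The solutions of that paper are therefore ours evaluated at
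$\sqrt2\,x$, and its energies are $\sqrt2$ times ours.

\subsection{Structure of the configuration space}

By a \emph{kink} we mean any finite-energy solution of the static equation
\begin{equation}
\Phi''=HG\qquad , \label{eq:static}
\end{equation}
constant solutions included. Moving solitary waves follow by a Lorentz
boost. In terms of $\pi_\pm=\frac12(G\pm\Phi')$, the energy and the field
equation read
\begin{equation}
E=\int_\R\left(|\pi_+|^2+|\pi_-|^2\right)dx\quad,\qquad
\pi_\pm'=\pm H\pi_\pm\qquad . \label{eq:pi}
\end{equation}
The BPS kinks are those with $\pi_+=0$ or $\pi_-=0$.

Since $\Phi\cdot G\leq a_n|\Phi|^2-|\Phi|^4/m$, the potential tends to
infinity with $|\Phi|$, and the set $\mathcal{M}$ of its zeroes is compact.
At a zero, $A\Phi\Phi^\top=(\Phi\Phi^\top)^2$, so $A$ commutes with
$\Phi\Phi^\top$. In suitable orthonormal bases,
\begin{equation}
A={\rm diag}(A_1,\dots,A_N)\ ,\qquad
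\Phi_{ii}=\sqrt{A_i}\quad(i\leq r)\ , \label{eq:vac}
\end{equation}
for some $r\leq m$, and all other entries of $\Phi$ vanish. In particular,
the eigenvalues of $Q$ at a vacuum are levels.

\subsection{Small fluctuations and asymptotic behaviour}

At the vacuum (\ref{eq:vac}) put $q_\alpha=A_\alpha$ for $\alpha\leq r$
and $q_\alpha=0$ otherwise. Then
\[
(H\eta)_{i\alpha}=
\begin{cases}
(A_i-q_\alpha)\,\eta_{i\alpha} & i>r\ ,\\
0 & i\leq r<\alpha\ ,\\
-\sqrt{A_\alpha}\left(\sqrt{A_\alpha}\,\eta_{i\alpha}
+\sqrt{A_i}\,\eta_{\alpha i}\right) & i,\alpha\leq r\ .
\end{cases}
\]
A zero mode of the first kind requires $\alpha\leq r$ and $A_i=A_\alpha$,
and is generated by $O(N)_A$. The remaining zero modes have the form
$\Phi\Omega$ with $\Omega$ antisymmetric. Thus $\ker H$ is the tangent
space to the $\mathbb{G}$-orbit: the only massless modes are those due to
the symmetry.

\begin{lemma}\label{lem:decay}
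A kink is bounded and converges to vacua as $x\to\pm\infty$. The matrices
$\pi_\pm$ decay exponentially at both ends, and $\Phi^\top\pi_\pm$ are
symmetric.
\end{lemma}

\begin{proof}
Finite energy makes $\Phi$ uniformly continuous and $V(\Phi)$ integrable.
Hence $\Phi$ is bounded and approaches $\mathcal{M}$. Then $\Phi''$ is
bounded, so $\Phi'\to0$ and $\pi_\pm\to0$.

The gradient $G$ is orthogonal to the $\mathbb{G}$-orbit of $\Phi$. So is
$\Phi'$, because the Noether charges are constant and vanish at infinity.
Therefore $\pi_\pm$ are orthogonal to the orbit. For the $O(m)$ directions
this says that $\Phi^\top\pi_\pm$ are symmetric.

There is a $c>0$ with $|H\pi_\pm|\geq c|\pi_\pm|$ for large $|x|$.
Otherwise, by compactness, a limit of $\pi_\pm/|\pi_\pm|$ would be a zero
mode at a vacuum that is orthogonal to the orbit. Since $H'\to0$, the
function $f=|\pi_\pm|^2$ satisfies
\[
f''=4|H\pi_\pm|^2\pm2\pi_\pm\cdot H'\pi_\pm\geq c^2f
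\]
for large $|x|$. As $f\to0$, the maximum principle gives
$f=O(e^{-c|x|})$. Thus $\Phi'$ is integrable and $\Phi$ has limits.
\end{proof}

\subsection{Solitary waves and the block Toda lattice}

The next lemma turns a kink into another one, with the same $A$ and
possibly fewer columns. We write $\pi_\pm[\Phi_k]$, $Q_k$, $G_k$, $H_k$
for the objects attached to a field $\Phi_k$.

\begin{lemma}\label{lem:gauss}
Let $\Phi$ be a kink with $\pi_+\not\equiv0$. There exist $1\leq r\leq m$,
a kink $\Phi_1$ with $r$ columns, and a smooth $r\times m$ matrix
$\beta(x)$ of rank $r$, such that
\begin{equation}
\pi_+[\Phi]=\Phi_1\beta\ ,\qquad \pi_-[\Phi_1]=\Phi\beta^\top,\qquad
\Phi_1^\top\Phi=\beta\ ,\qquad \beta'=Q_1\beta-\beta Q\ .
\label{eq:gauss}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Positivity.} Let $\Gamma=\Phi^\top\pi_+$, which is symmetric. Then
\begin{equation}
\pi_+'=A\pi_+-\pi_+Q-2\Phi\Gamma\qquad . \label{eq:piplus}
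\end{equation}
Using $\Phi'=\pi_+-\pi_-$ and $\Phi^\top A=(\pi_++\pi_-)^\top+Q\Phi^\top$,
we obtain
\begin{equation}
\Gamma'+Q\Gamma+\Gamma Q=2\pi_+^\top\pi_+\qquad . \label{eq:lyap}
\end{equation}
Let $v'=Qv$ and $w=\pi_+v$. Because $Q\geq0$, the vector $v$ is bounded as
$x\to-\infty$. Equations (\ref{eq:piplus}) and (\ref{eq:lyap}) give
\[
w'=(A-2\Phi\Phi^\top)w\ ,\qquad
v^\top\Gamma v\,(x)=2\int_{-\infty}^x|w|^2\qquad .
\]
The equation for $w$ has bounded coefficients, so
$|w(x)|^2\leq C\int_{x-1}^x|w|^2$ with $C$ independent of $x$ and $w$.
Since $v(x)$ is arbitrary,
\begin{equation}
0\leq\pi_+^\top\pi_+\leq C\,\Gamma\qquad . \label{eq:harnack}
\end{equation}
Hence $\ker\Gamma=\ker\pi_+$. This kernel is carried along by $v'=Qv$,
because $w$ vanishes either everywhere or nowhere. So $\Gamma$ has constant
rank $r$.

\emph{Definition of $\Phi_1$.} Factor $\Gamma=\beta^\top\beta$ with $\beta$
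smooth and of size $r\times m$, and define $\Phi_1$ by
$\pi_+=\Phi_1\beta$. By (\ref{eq:harnack}), $Q_1\leq C$, so $\Phi_1$ is
bounded. From $\Phi^\top\Phi_1\beta=\beta^\top\beta$ we get
$\Phi_1^\top\Phi=\beta$.

The matrix $\beta'+\beta Q$ vanishes on $\ker\beta$, so it equals $Z\beta$
for some $Z(x)$. By (\ref{eq:lyap}), $Z-Q_1$ is antisymmetric. Replace
$(\beta,\Phi_1)$ by $(O\beta,\Phi_1O^\top)$, where $O(x)$ is orthogonal and
$O'=-O(Z-Q_1)$. After this change $\beta'=Q_1\beta-\beta Q$.

\emph{The field equation.} Inserting $\pi_+=\Phi_1\beta$ in
(\ref{eq:piplus}) gives $\Phi_1'=G_1-2\rho$ with $\rho=\Phi\beta^\top$.
That is, $\rho=\pi_-[\Phi_1]$. Since $\Phi'=2\Phi_1\beta-G$ and
$\Phi_1^\top\rho=\beta\beta^\top$,
\[
\rho'=-A\rho+\rho Q_1+2\Phi_1\beta\beta^\top=-H_1\rho\qquad .
\]
Therefore $\Phi_1''=H_1(G_1-2\rho)+2H_1\rho=H_1G_1$.

\emph{Finite energy.} As $|\beta|^2=\tr\Gamma$ decays exponentially,
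$\rho\in L^2$. The function $W(\Phi_1)$ is bounded and has derivative
$|\pi_+[\Phi_1]|^2-|\rho|^2$. Hence $\pi_+[\Phi_1]\in L^2$.
\end{proof}

Starting from $\Phi_0=\Phi$, iterate the lemma. This gives kinks $\Phi_k$
with $m_k$ columns, $m=m_0\geq m_1\geq\dots$, and matrices $\beta_k$.

The process stops. If it did not, $\beta_k$ would be square and invertible
for all large $k$, with
\[
(\log|\det\beta_k|)'=\tr Q_{k+1}-\tr Q_k\qquad .
\]
Since $\beta_k$ decays exponentially, the numbers $\tr Q_k(+\infty)$ would
then decrease strictly. But they are sums of at most $m$ levels, and so
they lie in a finite set.

The reflection $x\to-x$ exchanges $\pi_+$ and $\pi_-$ and continues the
sequence to negative $k$. We arrive at a finite chain satisfying
\begin{equation}
\begin{gathered}
\pi_+[\Phi_k]=\Phi_{k+1}\beta_k\ ,\qquad
\pi_-[\Phi_k]=\Phi_{k-1}\beta_{k-1}^\top\ ,\qquad
\Phi_{k+1}^\top\Phi_k=\beta_k\ ,\\
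\beta_k'=Q_{k+1}\beta_k-\beta_kQ_k\ ,\qquad
Q_k'=2(\beta_k^\top\beta_k-\beta_{k-1}\beta_{k-1}^\top)\ .
\end{gathered}\label{eq:toda}
\end{equation}
Terms beyond the ends of the chain are zero. The map $\beta_k$ is onto for
$k\geq0$ and one-to-one for $k<0$. The second line of (\ref{eq:toda}) is
the block Toda lattice.

Let $\cH=\bigoplus_k\R^{m_k}$, and let $\bPhi:\cH\to\R^N$ have blocks
$\Phi_k$. Let $J$ be the symmetric block tridiagonal matrix with
$J_{kk}=Q_k$ and $J_{k+1,k}=\beta_k$.

\begin{lemma}\label{lem:J}
The eigenvalues of $J$ are levels, each of multiplicity at most $m$.
Moreover,
\begin{equation}
A\bPhi=\bPhi J\ ,\qquad \bPhi^\top\bPhi=J+R+R^\top,\qquad [R,J]=0\ ,
\qquad R^m=0\ , \label{eq:R}
\end{equation}
where $R$ lowers the block index by at least two.
\end{lemma}

\begin{proof}
Let $\Omega$ be antisymmetric, with $\Omega_{k+1,k}=\beta_k$ as its only
blocks below the diagonal and with zero diagonal blocks. Then
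(\ref{eq:toda}) gives $J'=[J,\Omega]$, so the spectrum of $J$ is constant.
As $x\to\infty$, $J$ tends to $\bigoplus Q_k(\infty)$, whose eigenvalues
are levels.

On an eigenspace of $J$ consider the map
$h\mapsto(h_0,\beta_0^\top h_1)\in\R^{2m}$. It is injective, by the
three-term recurrence and the rank properties of the $\beta_k$. Let $\Pi$
project on the blocks $k\leq0$. For $h,g$ in the eigenspace,
\[
0=h^\top[J,\Pi]g=(\beta_0^\top h_1)\cdot g_0-h_0\cdot(\beta_0^\top g_1)
\qquad .
\]
The image is thus isotropic for the standard symplectic form, and has
dimension at most $m$.

The identity $A\bPhi=\bPhi J$ restates $G_k=\pi_+[\Phi_k]+\pi_-[\Phi_k]$.
It implies that $\bPhi^\top\bPhi$ commutes with $J$. By (\ref{eq:toda}),
the tridiagonal part of $\bPhi^\top\bPhi$ is $J$, and this defines $R$. Now
$[R,J]=-[R^\top,J]$. The left side lowers the block index and the right
side raises it, so both vanish. Finally, $R$ is nilpotent and preserves
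the eigenspaces of $J$, whence $R^m=0$.
\end{proof}

\section{The variety of solitary waves}

We first describe the data that label the kinks. Let $\cP$ consist of the
pairs $(c,p)$, where $c\in\R^m$ and $p(s)$ is an $\R^N$-valued polynomial
of degree less than $m$. Give it the scalar product
\[
\langle(c,p),(\tilde c,\tilde p)\rangle=c\cdot\tilde c+
\int_0^\infty p(s)^\top e^{-sA}\,\tilde p(s)\,ds\ ,
\]
and define
\[
\cA(c,p)=(0,Ap)\ ,\qquad T(c,p)=(0,-dp/ds)\ ,\qquad \ev(c,p)=p(0)\ .
\]
The operator $\cA$ is symmetric, its eigenvalues are the levels, and it
commutes with $T$. Also $\ev\cA=A\ev$. Integration by parts yields
\begin{equation}
\ev^*\ev=\cA+T+T^*\qquad . \label{eq:key}
\end{equation}

A pair of subspaces $L\subset M\subset\cP$ is \emph{admissible} if
\begin{equation}
\dim M-\dim L=m\ ,\qquad \cA L\subset M\ ,\qquad TM\subset L\ ,\qquad
\cA TM\subset L\ . \label{eq:adm}
\end{equation}
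It is \emph{reduced} if $L$ contains no eigenvector of $\cA$. The
inclusions are easy to arrange. For any vectors $h_\alpha$ and integers
$k_\alpha$, the spaces
$F_k=\spn\{\cA^iT^lh_\alpha:k_\alpha+i-2l\leq k\}$ give a pair
$(F_{-1},F_0)$ that satisfies all three.

For a subspace $F$ with basis $f_1,\dots,f_d$, put $F_x=e^{x\cA}F$ and
\begin{equation}
X_F(x)=e^{xA}\,C\,\mathcal{G}(x)^{-1}C^\top e^{xA}\ ,\qquad
C=(\ev f_1,\dots,\ev f_d)\ ,\qquad
\mathcal{G}_{il}=\langle f_i,e^{2x\cA}f_l\rangle\ . \label{eq:X}
\end{equation}
Let $\cP_{<j}$ and $\cP_{\geq j}$ be the spectral subspaces of $\cA$ for
the levels below $a_j$ and from $a_j$ upwards, and set
\[
c_j(F)=\dim F-\dim(F\cap\cP_{<j})-\dim(F\cap\cP_{\geq j})\qquad .
\]

\begin{theorem}\label{thm:main}
Let $N,m\geq1$ and let $A$ be positive definite.
\begin{enumerate}
\item[(i)] Let $(L,M)$ be admissible. Let $\Psi(x):\R^m\to\cP$ be an
orthonormal frame of $M_x\ominus L_x$ with $\Psi^*\Psi'=0$. Then
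$\Phi=\ev\Psi$ is a kink, and
\begin{equation}
\Phi\Phi^\top=X_M-X_L\qquad . \label{eq:profile}
\end{equation}
\item[(ii)] Its energy is
\begin{equation}
E=\sum_{j=1}^n\nu_j\,\frac{a_j^2-a_{j-1}^2}{4}\ ,\qquad
\nu_j=c_j(L)+c_j(M)\ . \label{eq:energy}
\end{equation}
\item[(iii)] Every kink arises in this way from a reduced admissible pair.
That pair is unique up to the action of $O(m)$ on the summand $\R^m$ of
$\cP$.
\item[(iv)] For every kink,
\begin{equation}
\nu_j\leq m\min\{2j,\,2(n+1-j),\,n\}\ ,\qquad
\sum_j\nu_j\leq m\left\lfloor\frac{n(n+2)}{2}\right\rfloor\ .
\label{eq:bound}
\end{equation}
All these bounds are attained by a single kink if every eigenvalue of $A$
has multiplicity at least $m$. In particular, they are attained for every
$A$ when $m=1$.
\end{enumerate}
\end{theorem}

The condition $\Psi^*\Psi'=0$ is a linear equation for an $O(m)$ rotation
of an arbitrary orthonormal frame. It fixes $\Psi$ up to a constant
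rotation, holds automatically for $m=1$, and does not affect
(\ref{eq:profile}).

The number $(a_j^2-a_{j-1}^2)/4$ is the energy of a basic kink joining two
consecutive levels. As in the sum rules of \cite{AG1}, we call $\nu_j$ the
number of lumps of type $j$. Lumps may be superposed, so they need not
appear as separate maxima of the energy density. By (ii)--(iv), only
finitely many kink energies occur in each model.

\subsection{Solitary waves from admissible pairs}

We prove (i). The pair $(L_x,M_x)$ is admissible for every $x$. Let $P_-$,
$P_0$ and $P_+$ be the orthogonal projections on $L_x$, $M_x\ominus L_x$
and $M_x^\perp$. The projection $P$ on any $F_x$ obeys
$P'=(1-P)\cA P+P\cA(1-P)$. Since $P_+\cA P_-=0$,
\begin{equation}
P_\pm'=\mp(P_0\cA P_\pm+P_\pm\cA P_0)\qquad . \label{eq:proj}
\end{equation}
Put $\xi_\pm=P_\pm\cA\Psi$. Both $T\Psi$ and $\cA T\Psi$ take values in
$L_x$, so (\ref{eq:key}) gives
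\[
Q=\Psi^*\cA\Psi\ ,\qquad
\Phi^\top A\Phi=\Psi^*\cA^2\Psi=Q^2+\xi_+^*\xi_++\xi_-^*\xi_-\qquad .
\]
Thus $\cA\Psi=\xi_-+\Psi Q+\xi_+$, and
\[
G=\ev(\xi_++\xi_-)\ ,\qquad \Phi^\top G=\xi_+^*\xi_++\xi_-^*\xi_-\qquad .
\]
From (\ref{eq:proj}) and $P_0\Psi'=0$ we get $\Psi'=\xi_+-\xi_-$, that is,
$\pi_\pm=\ev\xi_\pm$. Differentiating $\xi_\pm$, and using
$P_\pm\cA\xi_\pm=\cA\xi_\pm-\Psi\xi_\pm^*\xi_\pm$ and
$P_\pm\cA\xi_\mp=0$, we find
\[
\xi_\pm'=\pm\left(\cA\xi_\pm-\xi_\pm Q-2\Psi\xi_\pm^*\xi_\pm\right)\qquad .
\]
Therefore
\[
\Phi''=\ev(\xi_+'-\xi_-')=AG-GQ-2\Phi\Phi^\top G=HG\qquad .
\]
Formula (\ref{eq:profile}) follows from $\Phi\Phi^\top=\ev P_0\ev^*$,
because $X_F=\ev P\ev^*$ for the projection $P$ on $F_x$. Finiteness of
the energy is shown next.

\subsection{Kink energy sum rules}

We have $\xi_+^*T\xi_+=0$, because $\xi_+$ takes values in $M_x+\cA M_x$,
which $T$ maps into $L_x$. We also have
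$\xi_-^*T\xi_-=\Psi^*\cA T\xi_-=0$, because $T\xi_-$ and $\cA T\xi_-$ take
values in $L_x$. By (\ref{eq:key}) and (\ref{eq:proj}),
\begin{equation}
|\pi_\pm|^2=\tr\xi_\pm^*\cA\xi_\pm
=\mp\frac14\frac{d}{dx}\tr(P_\pm\cA P_\pm\cA)\qquad . \label{eq:density}
\end{equation}
The traces on the right are bounded, so the energy is finite.

To evaluate it, take a basis of a subspace $F$ adapted to the filtration
$F\cap\cP_{<j}$. As $x\to+\infty$, $F_x$ converges to the $\cA$-invariant
subspace $F^+$ spanned by the highest-level components of the basis
vectors. In particular, $\dim(F^+\cap\cP_{<j})=\dim(F\cap\cP_{<j})$.
Similarly, the limit $F^-$ at $-\infty$ is invariant and has
$\dim(F^-\cap\cP_{\geq j})=\dim(F\cap\cP_{\geq j})$. The number of
eigenvalues $\geq a_j$ therefore increases by $c_j(F)$ from $F^-$ to $F^+$,
and
\[
\tr\cA^2|_{F^+}-\tr\cA^2|_{F^-}=\sum_j(a_j^2-a_{j-1}^2)\,c_j(F)\qquad .
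\]
Integrating (\ref{eq:density}), with $F=L$ for $\pi_-$ and $F=M$ for
$\pi_+$, proves (ii).

\subsection{Completeness of the kink variety}

We now prove (iii).

\medskip\noindent\emph{Existence.} Given a kink, take $\cH,\bPhi,J,R$ from
Lemma \ref{lem:J} at $x=0$. On $\ker J$ we have $\bPhi=0$, since $A$ is
invertible. By (\ref{eq:R}), $R$ is then antisymmetric on $\ker J$. Being
nilpotent, it vanishes there.

Define $\iota:\cH\to\cP$ as follows. On $\ker J$, which has dimension at
most $m$, let it be any isometry into the summand $\R^m$. For
$h\perp\ker J$ put
\[
\iota h=(0,\bPhi e^{-sR}h)\qquad .
\]
The polynomial has degree less than $m$, because $R^m=0$. Then
\[
\cA\iota=\iota J\ ,\qquad T\iota=\iota R\ ,\qquad \ev\iota=\bPhi\qquad .
\]
The map $\iota$ is an isometry. Indeed, for $h\perp\ker J$ the vector
$h(s)=e^{-s(R+J/2)}h$ tends to zero as $s\to\infty$, and (\ref{eq:R}) gives
\[
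-\frac{d}{ds}|h(s)|^2=|\bPhi h(s)|^2=|e^{-sA/2}\bPhi e^{-sR}h|^2\qquad .
\]
Integration over $s>0$ yields $|h|^2=\|\iota h\|^2$.

Let $L$ and $M$ be the images of the blocks $k<0$ and $k\leq0$. The pair is
admissible, because $J$ raises the block index by at most one and $R$
lowers it by at least two. It is reduced: if $h_k$, with $k<0$, is the last
non-zero block of $h$, then $(Jh)_{k+1}=\beta_kh_k\neq0$, so $h$ is not an
eigenvector.

Apply (i) with $\Psi(0)=\iota|_{\R^{m_0}}$. At $x=0$ the resulting kink has
value $\Phi_0$ and derivative
$\Phi_1\beta_0-\Phi_{-1}\beta_{-1}^\top=\Phi'(0)$. By uniqueness for
(\ref{eq:static}), it is the given kink.

\medskip\noindent\emph{Uniqueness.} Let $(L,M)$ be reduced and admissible.
Put $F_{-1}=L$, $F_0=M$, and
\[
F_{k+1}=F_k+\cA F_k\quad(k\geq0)\ ,\qquad
F_{k-1}=\{f\in F_k:\cA f\in F_k\}\quad(k<0)\ .
\]
Then $\cA F_k\subset F_{k+1}$. The inclusion $TF_k\subset F_{k-2}$ holds
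for $k=0$ by (\ref{eq:adm}), and extends to all $k$ by induction in both
directions, since $[\cA,T]=0$. The intersection of the $F_k$ is an
$\cA$-invariant subspace of $L$, hence zero. Their union $\cH$ is thus the
orthogonal sum of the spaces $\cH_k=F_k\ominus F_{k-1}$.

On $\cH$ the operator $\cA$ is block tridiagonal, with blocks $Q_k$ and
$\beta_k:\cH_k\to\cH_{k+1}$. By construction, $\beta_k$ is onto for
$k\geq0$ and one-to-one for $k<0$. Write $\Phi_k=\ev|_{\cH_k}$. By
(\ref{eq:key}), $\Phi_k^\top\Phi_k=Q_k$ and
$\Phi_{k+1}^\top\Phi_k=\beta_k$, and $T|_\cH$ is the part of $\ev^*\ev$
that lowers the index by at least two. Furthermore, $\Phi_0=\Phi(0)$ and
\[
\Phi_1\beta_0=\pi_+(0)\ ,\qquad
\Phi_{k+1}\beta_k=A\Phi_k-\Phi_kQ_k-\Phi_{k-1}\beta_{k-1}^\top
\quad(k\geq1)\ .
\]
Multiplying by $\Phi_k^\top$ gives $\beta_k^\top\beta_k$. So $\beta_k$ and
$\Phi_{k+1}$ are determined recursively by $\Phi(0)$ and $\Phi'(0)$, up to
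an isometry of $\cH_{k+1}$. The same holds for negative $k$.

Two reduced pairs giving the same kink are therefore related by an isometry
of their spaces $\cH$ that preserves the blocks and intertwines $\cA$, $T$
and $\ev$. It fixes the polynomial part of each $f$, which equals
$\ev e^{-sT}f$ by Taylor's formula. It also maps $\ker\cA$ to $\ker\cA$.
Hence it is the restriction of an orthogonal transformation of the summand
$\R^m$. This proves (iii).

\medskip
The lemmas of Section 2 need only the invertibility of $A$, if the levels
are taken to be $0$ and its positive eigenvalues. Since $J\geq0$ and
$A\bPhi=\bPhi J$, the rows of a kink along negative eigenvalues of $A$
vanish. Thus the classification covers every invertible symmetric $A$,
including the regime $\sigma_3>1$ of the three-component model. Singular
$A$ is not treated.

\subsection{Vector solitary waves}\label{sec:vector}

Let $m=1$. Then $T=0$, and $J$ is an ordinary irreducible Jacobi matrix.
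Taking $h$ in its first block, we see that every reduced pair has the form
\[
L=\spn\{h,\cA h,\dots,\cA^{k-1}h\}\ ,\qquad M=L+\R\cA^kh\qquad .
\]
Write $h=(u_0,\sum_{j\geq1}\sqrt{a_j}\,u_j)$ with $u_0\in\R$ and
$u_j\in\ker(A-a_j)$. Let $\mathcal{S}=\{j:u_j\neq0\}$ have $d$ elements.
Conversely, any such $h$ and any $0\leq k<d$ give a reduced admissible
pair.

The frame is $\Psi=p_k(\cA)e^{x\cA}h$. Here $p_k$ is the orthonormal
polynomial of degree $k$ for the masses $w_j=|u_j|^2e^{2a_jx}$ placed at
the levels $a_j$. For $I\subset\{0,\dots,n\}$ put
\[
w_I=\prod_{i\in I}w_i\prod_{\substack{i,l\in I\\ i<l}}(a_i-a_l)^2\ ,\qquad
\tau_k=\sum_{|I|=k}w_I\qquad .
\]
Heine's formula \cite[\S2.2]{Szego} states that
$p_k(z)=(\tau_k\tau_{k+1})^{-1/2}\sum_{|I|=k}w_I\prod_{i\in I}(z-a_i)$.
Hence all the kinks of the vector model, for any $N$, are
\begin{equation}
\vec\phi(x)=\frac{1}{\sqrt{\tau_k\tau_{k+1}}}\sum_{j=1}^n
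\sqrt{a_j}\,e^{a_jx}\,u_j\sum_{|I|=k}w_I\prod_{i\in I}(a_j-a_i)\qquad .
\label{eq:vector}
\end{equation}
The kink leaves the $(k+1)$-th lowest level in $\mathcal{S}$ and arrives at
the $(k+1)$-th highest.

Let $d_j$ be the number of elements of $\mathcal{S}$ below $j$. Counting
the polynomials of degree less than $k$ that vanish at prescribed levels
gives
\[
c_j(L)=k-(k-d_j)_+-(k-d+d_j)_+=\min\{k,\,d-k,\,d_j,\,d-d_j\}\qquad .
\]
The same count applies to $M$ with $k+1$ in place of $k$, so
\begin{equation}
\nu_j=\min\{k,d-k,d_j,d-d_j\}+\min\{k+1,d-k-1,d_j,d-d_j\}\qquad .
\label{eq:nu}
\end{equation}

\subsection{Solitary waves with the largest number of lumps}

We can now prove (iv). Identify $\cH$ with $\iota\cH\subset\cP$. Let
$\chi$ and $P$ be the orthogonal projections of $\cH$ on
$\cH\cap\cP_{\geq j}$ and on a subspace $F$. A vector $f\in F$ has
$\chi f\in F$ exactly when it lies in
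$(F\cap\cP_{<j})\oplus(F\cap\cP_{\geq j})$. Therefore
\[
c_j(F)={\rm rank}\,(1-P)\chi P={\rm rank}\,(1-P)(1-\chi)P\qquad .
\]
By Lemma \ref{lem:J}, $\chi$ has rank at most $m(n+1-j)$ and $1-\chi$ has
rank at most $mj$. This gives $\nu_j\leq2m\min\{j,n+1-j\}$. In addition,
\[
\nu_j\leq\dim L+(\dim\cH-\dim M)\leq m(n+1)-m=mn\qquad .
\]
Summing over $j$ yields the second bound in (\ref{eq:bound}).

For $m=1$, equality holds in (\ref{eq:bound}) for all $j$ when $d=n+1$ and
$k=\lfloor n/2\rfloor$, by (\ref{eq:nu}). If every eigenvalue of $A$ has
multiplicity at least $m$, take the direct sum of $m$ copies of this pair
in mutually orthogonal $\cA$-invariant subspaces. The $c_j$ add, and
equality holds again. This completes the proof of Theorem \ref{thm:main}.

For $n=1,2,3,4,5$ the largest vector kinks have $1,4,7,12,17$ lumps. The
values four and seven are those found in \cite{Shapes} and \cite{AG1}.

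\subsection{Five-body matrix solitary waves}

The polynomial variable $s$ cannot be dispensed with when $m\geq2$. Take
$m=2$ and $N=n\geq3$. Let $b\in\R^N$ have non-zero components along all the
eigenvectors of $A$, and let $b'\in\R^N$ and $c\in\R$ be arbitrary. Put
\[
h=\big((1,0),\,b\big)\ ,\qquad g=\big((0,c),\,b'-sAb\big)\ ,
\]
\[
L=\spn\{h,\cA h,\cA^2h\}\ ,\qquad M=L+\spn\{\cA^3h,g\}\qquad .
\]
Since $Tg=\cA h$, the pair is admissible, and it is reduced because
$n\geq3$. By the uniqueness in (iii), these kinks come from no reduced pair
made of constant polynomials.

For $N=3$ the vectors $\cA^ih$ span an invariant subspace of $M$, and
$c_j(L)=1$ for $j=1,2,3$. If $c=0$, the class of $g$ modulo that subspace
involves exactly the levels $a_1,a_2,a_3$, so that
$(\nu_1,\nu_2,\nu_3)=(1,2,2)$. This is a five-body kink. As we see next, no
such kink exists in the three-component vector model.

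\subsection{Seven-body solitary waves}

We return to the model of \cite{AG1}, with $0<\sigma_2<\sigma_3<1$, and use
its normalization from now on. The levels
$0<\bar\sigma_3^2<\bar\sigma_2^2<1$ correspond to its vacua $O,B,C,D$. Set
\[
(b_0,b_1,b_2,b_3)=(0,1,\bar\sigma_2^2,\bar\sigma_3^2)\ ,\qquad
y_i=\gamma_i\,e^{\sqrt2\,b_ix}\ ,\qquad \gamma_i\in\R\setminus\{0\}\ .
\]
Formula (\ref{eq:vector}) with $d=4$ and $k=1$ gives the family
$K_7^{BC}$:
\begin{equation}
\phi_a(x)=\frac{\displaystyle\sqrt{b_a}\;y_a\sum_{i=0}^3(b_a-b_i)\,y_i^2}
{\displaystyle\Big(\sum_{i=0}^3y_i^2\Big)^{1/2}
\Big(\sum_{0\leq i<l\leq3}(b_i-b_l)^2y_i^2y_l^2\Big)^{1/2}}\ ,
\qquad a=1,2,3\ . \label{eq:K7}
\end{equation}
The three ratios $\gamma_a/|\gamma_0|$ are the moduli, the position of the
center included. These kinks run from $B$ to $C$, and $k=2$ gives their
antikinks.

The mean $\sum b_iy_i^2/\sum y_i^2$ increases strictly from $0$ to $1$.
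Hence $\phi_3$ and $\phi_2$ each change sign exactly once, while $\phi_1$
never vanishes. This accounts for the three stages of the orbit described
in \cite{AG1}, and (\ref{eq:K7}) covers all of them without any matching.

In sum, the non-constant kinks of the three-component model are obtained by
running through all $\mathcal{S}$ and $k$ in (\ref{eq:vector}). The table
below lists them, with $\nu_j$ from (\ref{eq:nu}). It shows that the
families of \cite{AG1} exhaust the kink variety.

\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
\textbf{Kink} & $\mathcal{S}$ & $k$ & $(\nu_1,\nu_2,\nu_3)$ &
$2\sqrt2\,E$\\ \hline\hline
$K_1^{OB}$ & $OB$ & $0,1$ & $(1,0,0)$ & $\bar\sigma_3^4$\\
$K_1^{BC}$ & $BC$ & $0,1$ & $(0,1,0)$ & $\bar\sigma_2^4-\bar\sigma_3^4$\\
$K_1^{CD}$ & $CD$ & $0,1$ & $(0,0,1)$ & $1-\bar\sigma_2^4$\\ \hline
$K_2^{OC}$ & $OC,\ OBC$ & $0,d-1$ & $(1,1,0)$ & $\bar\sigma_2^4$\\
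$K_2^{BD}$ & $BD,\ BCD$ & $0,d-1$ & $(0,1,1)$ & $1-\bar\sigma_3^4$\\ \hline
$K_3^{OD}$ & $OD,\ OBD,\ OCD,\ OBCD$ & $0,d-1$ & $(1,1,1)$ & $1$\\ \hline
$K_4^{BB}$ & $OBC$ & $1$ & $(2,2,0)$ & $2\bar\sigma_2^4$\\
$K_4^{CC}$ & $BCD$ & $1$ & $(0,2,2)$ & $2(1-\bar\sigma_3^4)$\\ \hline
$K_6^{BB}$ & $OBD$ & $1$ & $(2,2,2)$ & $2$\\
$K_6^{CC}$ & $OCD$ & $1$ & $(2,2,2)$ & $2$\\ \hline
$K_7^{BC}$ & $OBCD$ & $1,2$ & $(2,3,2)$ &
$2+\bar\sigma_2^4-\bar\sigma_3^4$\\ \hline
\end{tabular}
\end{center}

\end{document}
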